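# The M-function from the detectable part of the resolvent: a short proof and a closed formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Marletta, Naboko and Wood showed that the resolvent, reduced to the detectable subspaces, determines the Weyl M-function. They gave an abstract uniqueness theorem and a reconstruction theorem for the Friedrichs model. We give short, self-contained proofs of both. The reconstruction procedure is replaced by one limit formula, proved with a Neumann series and the Poisson kernel. The formula holds for every bounded perturbation and needs only the bordered resolvent. The abstract theorem follows from a two-line lemma, used twice.

## 1. Known results and what is new

The central result of [1] is that the detectable part of the resolvent determines the M-function. It has two forms. Throughout, numbering refers to the arXiv text of [1].

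* **Uniqueness** ([1, Theorem 4.1]; see also [2]). For a boundary triple of an adjoint pair, the resolvent bordered by the projections onto the detectable subspaces determines $M_B(\lambda)$.
* **Reconstruction** ([1, Theorem 7.1]). For the Friedrichs model $f\mapsto xf+\langle f,\phi\rangle\psi$, with $\phi,\psi,B$ unknown, $M_B$ can be recovered from the resolvent restricted to the detectable subspace, given at all non-real points of the resolvent set.

The only proof of the reconstruction theorem that I know is the one in [1], repeated with minor changes in [3, Theorem 4.1]. It starts from explicit formulas for the resolvent and for $M_B$. It then recovers, in turn, $\psi$, $B$, and the quotient of a Cauchy transform by the perturbation determinant. Each stage has its own asymptotic analysis, and an exceptional case is treated at the end. For the bordered resolvent, [1, Theorem 8.12] gives a reconstruction when $\phi$ and $\psi$ both vanish on a known set of positive measure.

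This paper contributes the following.

1. **A closed formula for $M_B(\lambda)$** (Theorem A). Its proof uses no explicit resolvent formula, determinant or analyticity, and it does not recover $\phi$, $\psi$ or $B$. It also proves more: the perturbation may be any bounded operator, and the bordered resolvent suffices without a support condition.
2. **A direct proof of the uniqueness theorem from Green's formula** (Theorem B). It uses a standing assumption of [1] that the proof there does not invoke. Section 5.2 shows that this assumption cannot be dropped, so the new proof also closes a gap.

The other results of [1], such as its descriptions of particular detectable subspaces, are not treated here. No lemma of [1] is used.

The framework comes from [5, 6, 7], and detectable subspaces were introduced in [4]. The construction (2) below is standard. Letting the spectral parameter of a solution tend to $\pm i\infty$ is an idea already present in [1]. The new step is to combine the two directions so that all the unknowns drop out.

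## 2. Setting and statements

Inner products are linear in the first variable. Let $A,\widetilde A$ be closed, densely defined operators in a Hilbert space $H$, with $A\subset\widetilde A^*$. Write $T=\widetilde A^*$ and $\widetilde T=A^*$.

A *boundary triple* consists of Hilbert spaces $\mathcal H,\mathcal K$ and graph-bounded surjections
$$(\Gamma_1,\Gamma_2):D(T)\to\mathcal H\times\mathcal K,\qquad(\widetilde\Gamma_1,\widetilde\Gamma_2):D(\widetilde T)\to\mathcal K\times\mathcal H,$$
with kernels $D(A)$ and $D(\widetilde A)$, such that
$$\langle Tu,v\rangle-\langle u,\widetilde Tv\rangle=\langle\Gamma_1u,\widetilde\Gamma_2v\rangle-\langle\Gamma_2u,\widetilde\Gamma_1v\rangle.\tag{1}$$
For bounded $B:\mathcal K\to\mathcal H$, define the closed operators
$$A_B=T|_{\ker(\Gamma_1-B\Gamma_2)},\qquad \widetilde A_{B^*}=\widetilde T|_{\ker(\widetilde\Gamma_1-B^*\widetilde\Gamma_2)},\qquad A_\infty=T|_{\ker\Gamma_2}.$$

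**The M-function.** Let $\lambda\in\rho(A_B)$ and $R_B=(A_B-\lambda)^{-1}$. For $h\in D(T)$, the vector
$$u=h-R_B(T-\lambda)h\tag{2}$$
lies in $\ker(T-\lambda)$ and satisfies $(\Gamma_1-B\Gamma_2)u=(\Gamma_1-B\Gamma_2)h$. Hence $\Gamma_1-B\Gamma_2$ maps $\ker(T-\lambda)$ onto $\mathcal H$. It is injective there, because $\lambda$ is not an eigenvalue of $A_B$.

The operator $M_B(\lambda):\mathcal H\to\mathcal K$ is defined by
$$M_B(\lambda)(\Gamma_1-B\Gamma_2)u=\Gamma_2u\qquad(u\in\ker(T-\lambda)).$$
It is bounded by the open mapping theorem. Applying $\Gamma_2$ to (2) gives
$$M_B(\lambda)(\Gamma_1-B\Gamma_2)h=\Gamma_2h-\Gamma_2R_B(T-\lambda)h\qquad(h\in D(T)).\tag{3}$$

**The detectable subspaces.** As in [1, Remark 2.9], put
$$N=\operatorname{span}\{\ker(T-\mu):\mu\in\rho(A_E)\text{ for some bounded }E\},\qquad S=\overline N.$$
Define $\widetilde N$ and $\widetilde S$ in the same way from $\widetilde T$ and the operators $\widetilde A_{E^*}$. Let $P,\widetilde P$ be the orthogonal projections onto $S,\widetilde S$.

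The *restricted resolvent* is $R_B|_S$, and the *bordered resolvent* is $\widetilde PR_B|_S$. As in [1], knowing either operator includes knowing its domain $S$.

**The Friedrichs model.** Here $H=L^2(\mathbb R)$ and $\mathcal H=\mathcal K=\mathbb C$. The common domain of $T$ and $\widetilde T$ consists of those $f\in L^2$ for which $xf-c_f\in L^2$ for some constant $c_f$, which is necessarily unique. For a bounded operator $K$ on $L^2$, set
$$T_0f=xf-c_f,\qquad T=T_0+K,\qquad\widetilde T=T_0+K^*,$$
$$\Gamma_1f=\widetilde\Gamma_1f=\lim_{r\to\infty}\int_{-r}^rf(x)\,dx,\qquad\Gamma_2f=\widetilde\Gamma_2f=c_f.$$
The model of [1, 3, 4] is the case $K=\langle\cdot,\phi\rangle\psi$ with $\phi,\psi\in L^2$.

**Theorem A (reconstruction).** *In the Friedrichs model, let $K$ be any bounded operator, let $B\in\mathbb C$, and let $\lambda\in\rho(A_B)$. For $y>0$ put*
$$q_y(x)=\frac{xy}{\pi(x^2+y^2)}.$$
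*Then*
$$M_B(\lambda)=-\lim_{y\to\infty}\Gamma_2R_BPq_y\tag{4}$$
*and*
$$M_B(\lambda)=-\lim_{y\to\infty}\langle\widetilde PR_BPq_y,\,q_y\rangle.\tag{5}$$

Neither $q_y$ nor $\Gamma_2$ depends on $K$ or $B$. So (4) recovers $M_B(\lambda)$ from the restricted resolvent, which proves [1, Theorem 7.1]. Formula (5) recovers it from the bordered resolvent.

For the abstract theorem we use the hypothesis
$$\rho(A_E)\neq\emptyset\quad\text{for every bounded }E:\mathcal K\to\mathcal H.\tag{H}$$
This is contained in the standing assumptions of [1]. Definition 2.2 there assumes that the resolvent set is non-empty. Remark 2.9 assumes that the closed span of $\ker(T-\mu)$ over $\mu\in\rho(A_E)$ is independent of $E$. If one $\rho(A_E)$ were empty, all these spans would be zero. That would force $\mathcal H=\{0\}$, in which case there is only one $E$.

**Theorem B (uniqueness).** *Fix an adjoint pair and a boundary triple satisfying* (H). *The bordered resolvent at $\lambda$ determines the M-function at $\lambda$. That is, if $\lambda\in\rho(A_B)\cap\rho(A_C)$ and*
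$$\widetilde PR_B|_S=\widetilde PR_C|_S,$$
*then $M_B(\lambda)=M_C(\lambda)$. If also $\lambda\in\rho(A_\infty)$, then $B=C$.*

This is [1, Theorem 4.1], where the pair and the triple are likewise fixed. The triple has to be fixed: halving $\Gamma_1,\widetilde\Gamma_1$ and doubling $\Gamma_2,\widetilde\Gamma_2$ preserves $A_0$, $S$ and $\widetilde S$, but multiplies $M_0$ by $4$.

## 3. Proof of Theorem A

### Step 1. The distance from $q_y$ to $S$ tends to zero

Let $y>2\|K\|$, $\mu=\pm iy$ and $e_\mu(x)=(x-\mu)^{-1}$. Then $\|e_\mu\|_\infty=1/y$ and $\|e_\mu\|=\sqrt{\pi/y}$. The operator $f\mapsto e_\mu\cdot Kf$ has norm at most $1/2$. By the Neumann series, the equation
$$w_\mu=e_\mu-e_\mu\cdot Kw_\mu\tag{6}$$
has a solution with $\|w_\mu\|\le2\|e_\mu\|$. Therefore
$$\|w_\mu-e_\mu\|\le2\sqrt\pi\,\|K\|\,y^{-3/2}.\tag{7}$$
Equation (6) says that $(x-\mu)w_\mu=1-Kw_\mu$. Thus $\Gamma_2w_\mu=1$ and $Tw_\mu=\mu w_\mu$.

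To see that $w_\mu\in S$, note that $A_\infty$ is the self-adjoint operator of multiplication by $x$, plus $K$. So $\mu\in\rho(A_\infty)$, and the solutions of $(T-\mu)f=g$ are
$$f=(A_\infty-\mu)^{-1}g+cw_\mu,\qquad c\in\mathbb C.$$
For any $E\ne\Gamma_1w_\mu$, exactly one of them satisfies $\Gamma_1f=E\Gamma_2f$. Hence $\mu\in\rho(A_E)$ and $w_\mu\in S$.

Since $q_y=\frac y{2\pi}(e_{iy}+e_{-iy})$, estimate (7) gives
$$\|q_y-Pq_y\|\le\frac{2\|K\|}{\sqrt{\pi y}}.\tag{8}$$

### Step 2. Proof of (4)

Let $p_y(x)=\dfrac y{\pi(x^2+y^2)}$ be the Poisson kernel. Then
$$\Gamma_1p_y=1,\qquad\Gamma_2p_y=0,\qquad T_0p_y=q_y,\qquad\|p_y\|=(2\pi y)^{-1/2}.$$
Taking $h=p_y$ in (3) gives
$$M_B(\lambda)=-\Gamma_2R_B(T-\lambda)p_y.$$
By (8) and $\|p_y\|\to0$,
$$r_y:=Pq_y-(T-\lambda)p_y=(Pq_y-q_y)-(K-\lambda)p_y\longrightarrow0\quad\text{in }L^2.$$
The functional $\Gamma_2R_B$ is bounded on $L^2$, because $\Gamma_2$ is graph-bounded. This proves (4), and with it the reconstruction theorem of [1].

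### Step 3. Proof of the strengthening (5)

Let $u$ be the unique element of $\ker(T-\lambda)$ with $(\Gamma_1-B\Gamma_2)u=1$, so that $\Gamma_2u=M_B(\lambda)$. Formula (2) with $h=p_y$ produces this same $u$ for every $y$. Hence
$$R_BPq_y=p_y-u+R_Br_y.\tag{9}$$
For every $f\in D(T)$,
$$\langle f,q_y\rangle=\int_{\mathbb R}xf(x)\,p_y(x)\,dx=\Gamma_2f+\langle T_0f,p_y\rangle.\tag{10}$$
Now pair each term on the right of (9) with $q_y$.

* We have $\langle p_y,q_y\rangle=0$, since $p_y$ is even and $q_y$ is odd.
* By (10), $\langle u,q_y\rangle\to M_B(\lambda)$.
* By (10), $\langle R_Br_y,q_y\rangle\to0$, since $\Gamma_2R_B$ and $T_0R_B=I-(K-\lambda)R_B$ are bounded.

So $\langle R_BPq_y,q_y\rangle\to-M_B(\lambda)$. The vectors (9) stay bounded in $L^2$, and Step 1 applied to $K^*$ gives $\|q_y-\widetilde Pq_y\|\to0$. We may therefore replace the second $q_y$ by $\widetilde Pq_y$, which proves (5). ∎

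## 4. Proof of Theorem B

**Lemma.** *Assume* (H). *If $a\in\mathcal H$ and $b\in\mathcal K$ satisfy $\langle\Gamma_1h,a\rangle=\langle\Gamma_2h,b\rangle$ for all $h\in N$, then $a=0$.*

*Proof.* If $a\neq0$, choose a bounded $E$ with $E^*a=b$. Then $a$ is orthogonal to $(\Gamma_1-E\Gamma_2)N$. But this set is all of $\mathcal H$, because $N$ contains $\ker(T-\mu)$ for some $\mu\in\rho(A_E)$. ∎

The lemma also holds for $\widetilde\Gamma_1,\widetilde\Gamma_2,\widetilde N$, because $\widetilde A_{E^*}=A_E^*$ has non-empty resolvent set too. To check this equality, note that $A_E^*\subset\widetilde T$. For $u\in D(A_E)$ the right side of (1) equals $-\langle\Gamma_2u,(\widetilde\Gamma_1-E^*\widetilde\Gamma_2)v\rangle$, and $\Gamma_2u$ ranges over all of $\mathcal K$.

*Proof of Theorem B.* Write $M_B,M_C$ for the values at $\lambda$. Let $h\in N$ and put
$$z=(R_B-R_C)(T-\lambda)h.$$
Then $Tz=\lambda z$. Since $(T-\lambda)h\in N$, the equality of the bordered resolvents gives $z\perp\widetilde N$.

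The space $\widetilde N$ is invariant under $\widetilde T$, so the left side of (1) vanishes for $u=z$ and $v\in\widetilde N$. Thus
$$\langle\widetilde\Gamma_1v,\Gamma_2z\rangle=\langle\widetilde\Gamma_2v,\Gamma_1z\rangle\qquad(v\in\widetilde N).$$
The lemma gives $\Gamma_2z=0$. Subtracting (3) for $C$ from (3) for $B$, we obtain
$$(M_B-M_C)\Gamma_1h=(M_BB-M_CC)\Gamma_2h\qquad(h\in N).$$
Pair this with any $\kappa\in\mathcal K$. The lemma gives $(M_B-M_C)^*\kappa=0$, so $M_B=M_C$.

Now let $\lambda\in\rho(A_\infty)$. Construction (2), with $A_\infty$ in place of $A_B$, shows that $\Gamma_2:\ker(T-\lambda)\to\mathcal K$ is bijective. Hence $M_B=M_C$ is invertible, and for $u\in\ker(T-\lambda)$,
$$(\Gamma_1-B\Gamma_2)u=M_B^{-1}\Gamma_2u=(\Gamma_1-C\Gamma_2)u.$$
Since $\Gamma_2u$ ranges over $\mathcal K$, we get $B=C$. ∎

## 5. Two complements on the hypotheses

Nothing in this section is needed for Theorems A and B.

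### 5.1. Reconstruction without the standing assumption

In [1, Definition 2.7], detectable subspaces are first defined for each $B$, as the closures of
$$\mathcal T_B=\operatorname{span}_{\mu\in\rho(A_B)}\ker(T-\mu),\qquad\mathcal S_B=\operatorname{span}_{\mu\in\rho(A_B)}(A_B-\mu)^{-1}\ker(T-\mu_0),$$
where $\mu_0\in\rho(A_B)$ is fixed. They are then assumed to equal $S$. In the Friedrichs model this can fail for $B=\pm i\pi$. Reconstruction is possible even then.

**Proposition.** *In the Friedrichs model, let $S'$ be the closure of $\mathcal T_B$ or of $\mathcal S_B$. The family $(A_B-\lambda)^{-1}|_{S'}$, indexed by $\lambda\in\rho(A_B)\setminus\mathbb R$, determines $M_B$ on that set.*

*Proof.* From (6) and Cauchy–Schwarz, $\Gamma_1w_{\pm iy}=\pm i\pi+O(1/y)$. By Step 1, for each sign separately,
$$B\ne\pm i\pi\quad\Longrightarrow\quad\pm iy\in\rho(A_B)\text{ for all large }y.\tag{11}$$

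We first check that $\mathcal T_B\subset\overline{\mathcal S_B}$. For $\mu\in\rho(A_B)$, let $u_\mu\in\ker(T-\mu)$ satisfy $(\Gamma_1-B\Gamma_2)u_\mu=1$. By (2), $u_\mu-u_{\mu_0}\in\mathcal S_B$. Along at least one imaginary half-axis, $u_\mu=w_\mu/(\Gamma_1w_\mu-B)\to0$. So $u_{\mu_0}$, and hence every $u_\mu$, lies in $\overline{\mathcal S_B}$. Thus $S'\supset\mathcal T_B$ in both cases.

Let $P'$ be the orthogonal projection onto $S'$. The set $Y=\{y>0:iy,-iy\in\rho(A_B)\}$ is known from the data. If $Y$ is unbounded, Steps 1 and 2 prove (4) with $P'$ in place of $P$ and the limit taken along $Y$.

If $Y$ is bounded, (11) forces $B=\sigma i\pi$ with $\sigma=\pm1$. For all large $y$ we then have $-\sigma iy\in\rho(A_B)$ and $\sigma iy\notin\rho(A_B)$. So the data determine $\sigma$, and hence $B$. Put $\mu=-\sigma iy$ and take $h=w_\mu$ in (3). We have $\Gamma_1w_\mu-B\to-2B$, and (7) gives $\|w_\mu-P'e_\mu\|=O(y^{-3/2})$. Therefore
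$$M_B(\lambda)=\frac1{2B}\lim_{y\to\infty}\big[(\mu-\lambda)\Gamma_2R_BP'e_\mu-1\big].\qquad∎$$

### 5.2. Hypothesis (H) cannot be dropped from Theorem B

In $H=L^2(0,1)\oplus L^2(0,1)$, define
$$Tf=f'\quad\text{on }\{f\in H^1\oplus H^1:f_2(0)=0\},$$
$$\widetilde Tv=-v'\quad\text{on }\{v\in H^1\oplus H^1:v_1(1)=0\},$$
and
$$\Gamma_1f=f_1(0),\qquad\Gamma_2f=f_1(0)+f_2(1),$$
$$\widetilde\Gamma_1v=-v_2(1),\qquad\widetilde\Gamma_2v=-v_1(0)-v_2(1).$$
Both sides of (1) equal $f_2(1)\overline{v_2(1)}-f_1(0)\overline{v_1(0)}$. These maps form a boundary triple for $A=\widetilde T^*$ and $\widetilde A=T^*$.

The boundary condition of $A_B$ is $(1-B)f_1(0)=Bf_2(1)$. For $B\ne1$, the equation $(A_B-\lambda)f=g$ is uniquely solvable for every $\lambda$: solve first for $f_2$, then for $f_1$. So $\rho(A_B)=\mathbb C$, and likewise $\rho(A_\infty)=\mathbb C$. For $B=1$, every $\lambda$ is an eigenvalue. Thus (H) fails at exactly one parameter.

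The kernels of $T-\mu$ and $\widetilde T-\mu$ are spanned by $(e^{\mu x},0)$ and $(0,e^{-\mu x})$ respectively. Hence $S=L^2\oplus0$ and $\widetilde S=0\oplus L^2$. Since $R_B$ maps $S$ into $S$, we have, for all $B\ne1$ and all $\lambda$,
$$\widetilde PR_B|_S=0,\qquad M_B(\lambda)=\frac1{1-B}.$$
Both conclusions of Theorem B therefore fail.

For $B\neq1$, the space $\mathcal S_B\subset S$ contains $(e^{\mu x}-e^{\mu_0x},0)$ for every $\mu$. Letting $\mu\to-\infty$ shows that $\overline{\mathcal S_B}=\overline{\mathcal T_B}=S$. The adjoint spaces behave in the same way. So the standing assumption of [1] must be read as covering all bounded parameters, and not only those with non-empty resolvent set.

The proof of [1, Theorem 4.1] compares $B$ and $C$ on vectors whose second trace is zero and whose first trace is arbitrary. It does not show that such traces can be reached, even approximately, from $N$ and $\widetilde N$. In this example they cannot. The lemma of Section 4 supplies the missing information.

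## References

1. B. M. Brown, M. Marletta, S. Naboko, I. Wood, *An abstract inverse problem for boundary triples with an application to the Friedrichs model*, arXiv:1404.6820 (2014).
2. B. M. Brown, M. Marletta, S. Naboko, I. Wood, *Inverse problems for boundary triples with applications*, Studia Math. 237 (2017), 241–275.
3. B. M. Brown, M. Marletta, S. Naboko, I. Wood, *The detectable subspace for the Friedrichs model*, arXiv:1908.11717 (2019).
4. B. M. Brown, J. Hinchcliffe, M. Marletta, S. Naboko, I. Wood, *The abstract Titchmarsh–Weyl M-function for adjoint operator pairs and its relation to the spectrum*, Integral Equations Operator Theory 63 (2009); arXiv:0808.3733.
5. B. M. Brown, M. Marletta, S. Naboko, I. Wood, *Boundary triplets and M-functions for non-selfadjoint operators, with applications to elliptic PDEs and block operator matrices*, J. London Math. Soc. 77 (2008); arXiv:0704.2562.
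6. V. E. Lyantze, O. G. Storozh, *Methods of the Theory of Unbounded Operators* (in Russian), Naukova Dumka, Kiev, 1983.
7. M. M. Malamud, V. I. Mogilevskii, *Kreĭn type formula for canonical resolvents of dual pairs of linear relations*, Methods Funct. Anal. Topology 8 (2002).
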